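\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Yh}{\hat{Y}}
\newcommand{\Bern}{\mathrm{Bern}}

\begin{document}
\title{Noisy Network Coding with Partial DF and Finite Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove a single-letter lower bound on the capacity of single-source multicast discrete memoryless networks, using a scheme in which every node carries a finite state from block to block. With trivial states, the bound contains the noisy network coding with partial decode-and-forward (NNC-PDF) bound of Lee and Chung and removes its side constraints. With binary states, it exceeds NNC-PDF by an unbounded factor on a family of binary three-node relay channels, whose capacity it attains asymptotically. Hence Theorem 7 of Cover and El Gamal is not within any constant factor of capacity, and the conjecture of Ahlswede and Han on rate-limited state information is false. We also gain a factor approaching two on the binary symmetric primitive relay channel. The obstacle to a single-letter bound is that states make the blocks dependent. We overcome it by letting each node hash its entire history, so that cuts can only grow with time.
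\end{abstract}

\section{Introduction}
Cover and El Gamal \cite{CE} introduced decode-and-forward (DF) and compress-and-forward (CF) for the relay channel and combined them in their Theorem 7. For discrete memoryless networks (DMN's), CF was extended to noisy network coding \cite{YA,NNC}, partial DF was extended to distributed DF \cite{DDF}, and DF relays were mixed with CF relays in \cite{HK,WX}. The NNC-PDF bound of Lee and Chung \cite{LC} contains noisy network coding, distributed DF, and Theorem 7. For three nodes, Theorem 7 was refined in \cite{CMG}, although the two bounds coincide for primitive relay channels \cite{EGN21}. A capacity formula recently proposed in \cite{Pon} was refuted in \cite{Shiu} by partial DF, which is a special case of Theorem 7. Marton's bound for the broadcast channel is now known to be suboptimal \cite{HLL}, but we know of no earlier proof that these relay bounds, optimized over all auxiliary random variables, fall below the capacity of a discrete memoryless relay channel.

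In this paper, we add memory to NNC-PDF. For each position in a block, every node keeps a state symbol, which it updates from block to block. The resulting bound is at least NNC-PDF for every DMN. On three-node relay channels, both its ratio to NNC-PDF and their difference can be arbitrarily large. One of our examples disproves the conjecture of Ahlswede and Han \cite{AH} that CF is optimal when the relay observes only the channel state. Special cases of that conjecture were confirmed in \cite{CK,ARY}.

Memory helps for two reasons. An NNC-PDF relay compresses as if the undecoded part of the source codeword were i.i.d. With states, the source can repeat a symbol and the relay can describe just a summary of several observations, which may lose little information and save much rate. Moreover, NNC-PDF correlates the inputs of the source and a relay only through what the relay has decoded, whereas states also retain correlation that cannot be decoded. The price is the loss of the blockwise independence on which the analysis in \cite{LC} rests. We replace it by two devices. Each node hashes its whole history, so a wrong candidate for that history stays wrong. The uncertainty of the destination is then expanded backward in time, which leaves one single-letter term per block.

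Several ingredients have precedents. For the Gaussian relay channel, a two-letter amplify-and-forward scheme can beat DF and CF evaluated with Gaussian distributions \cite{EMZ}. Symbolwise processing was combined with CF in \cite{MLK}, and also with DF for acyclic networks in \cite{LCu}. The latter framework can describe operations like ours on an unfolded network, through conditions that involve all the blocks. Stationarity across blocks was used for two-way and feedback channels in \cite{Han,VP}. Our achievability proof follows the random binning method of \cite{OSRB}. The examples draw on the parity encoding of \cite{KM}, the use of Mrs.\ Gerber's lemma in \cite{ARY}, and the idea in \cite{Dueck} of a channel that works only when its inputs agree.

We use the following notation. Let $[i:j]=\{i,\ldots,j\}$ and $\Nc=[2:N]$. Complements of sets of nodes are taken in $\Nc$. We write $U_S=(U_k:k\in S)$ for random variables and $\alpha(S)=\sum_{k\in S}\alpha_k$ for numbers. Boldface denotes sequences of length $n$. Alphabets are finite and logarithms are to base 2. The binary entropy function is $h$, its inverse $h^{-1}$ takes values in $[0,1/2]$, and $a*b=a(1-b)+b(1-a)$. Typicality is as in \cite{EK}.

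\section{Model}
A DMN with $N$ nodes is a memoryless channel $p(y_{[1:N]}|x_{[1:N]})$, where node $k$ sends $X_k$ and receives $Y_k$. Node 1 maps a uniformly distributed message of rate $R$ to its input sequence. Each input symbol of node $k\in\Nc$ is a function of the strictly earlier outputs of that node. Every node in a set $\mathcal{D}\subseteq\Nc$ estimates the message. The rate is achievable if the probability that some estimate is wrong can be made to vanish as the code length grows, and the capacity $C$ is the supremum of such rates.

A \emph{relay channel} has $N=3$, $\mathcal{D}=\{3\}$, and constant $X_3$. It obeys the cutset bound \cite{CE}
\[
C\le\max_{p(x_1,x_2)}\min\{I(X_1,X_2;Y_3),\,I(X_1;Y_2,Y_3|X_2)\}.
\]
It is \emph{primitive with link capacity $c$} if $Y_3=(Y,Y')$, the channel factors as $p(y_2,y|x_1)p(y'|x_2)$, and $p(y'|x_2)$ has capacity $c$. Replacing this link by a noiseless one of rate $c$ does not change $C$ \cite{Kim,EGN22}.

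\section{Noisy Network Coding with Partial Decode-and-Forward and Finite Memory}
Let $Z_k$ and $Z_k'$ denote the present and next states of node $k$, and let $Q$ be a time-sharing variable. We call a joint pmf \emph{admissible} if it has the form
\begin{align}
&p(q)\,p(z_{[1:N]})\,p(x_1,u_\Nc,v_\Nc,z_1'|z_1,q)\prod_{k\in\Nc}p(w_k|v_k,z_k,q)\nonumber\\
&\qquad\times p(y_{[1:N]}|x_{[1:N]})\prod_{k\in\Nc}p(\hat y_k|u_k,v_k,w_k,y_k,z_k,q)\label{eq:pmf}
\end{align}
with functions $x_k(v_k,w_k,z_k,q)$ and $z_k'(\hat y_k,u_k,v_k,w_k,y_k,z_k,q)$ for $k\in\Nc$, and if $Z'_{[1:N]}$ has the same joint pmf as $Z_{[1:N]}$. Put $A=(X_1,U_\Nc,V_\Nc)$ and
\begin{align*}
\eta&=H(A,Z_1'|Z_1,Q),\\
\alpha_k&=H(V_k|Z_k,Q)+H(U_k|V_k,W_k,Y_k,Z_k,Q),\\
\beta_k&=H(W_k|V_k,Z_k,Q)+H(\Yh_k|U_k,V_k,W_k,Y_k,Z_k,Q),\\
\gamma_d(S,T)&=H(Z_1,A,W_T,\Yh_T\,|\,Z_1',U_{S^c},V_{S^c},W_{T^c},\Yh_{T^c},Y_d,Z_d,Q).
\end{align*}

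\begin{theorem}\label{thm:main}
For any admissible pmf, every rate $R\ge0$ such that
\[
R<\Phi_d(S,T)\triangleq\eta-\gamma_d(S,T)-\alpha(S^c)+\beta(T)
\]
for all $d\in\mathcal{D}$ and $S\subseteq T\subseteq\Nc\setminus\{d\}$ is achievable.
\end{theorem}

Let $R_m$ be the supremum of $\min_{d,S,T}\Phi_d(S,T)$ over the admissible pmfs in which each state takes at most $m$ values. Thus $R_1\le R_2\le\cdots\le C$.

The NNC-PDF bound \cite[Theorem 1]{LC} uses the pmfs \eqref{eq:pmf} with constant $Q$, constant states, and $W_k=X_k$. Its rate is $\min_{d,S,T}(I_1+I_2-I_3-I_4)$, where
\begin{align*}
I_1&=I(X_1,V_S;U_{S^c},X_{T^c},\Yh_{T^c},Y_d|V_{S^c}),\\
I_2&=I(X_T,U_S;\Yh_{T^c},Y_d|X_1,X_{T^c},V_\Nc,U_{S^c}),\\
I_3&=I(\Yh_T;Y_T|\Yh_{T^c},A,X_\Nc,Y_d),\\
I_4&=\textstyle\sum_{k\in S^c}\big(I(U_k;X_{[1:N]},V_\Nc,U_{S^c[k]}|V_k,X_k,Y_k)+I(V_k;V_{S^c[k]})\big),
\end{align*}
and $S^c[k]=\{j\in S^c:j<k\}$. In addition, the pmf must satisfy a side constraint for each subset of $\Nc$.

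\begin{proposition}\label{prop:LC}
For these pmfs, $\Phi_d(S,T)=I_1+I_2-I_3-I_4$. Hence $R_1$ is at least the NNC-PDF bound for every DMN, and the side constraints can be dropped.
\end{proposition}

Binary states already give an unbounded improvement. Define
\[
F_r(\pi)=h(\pi r)-\pi h(r),\qquad \Psi(r,c)=\max_{\pi\in[0,1]}\min\{F_r(\pi),\,c-\pi h(r)\}.
\]

\begin{theorem}\label{thm:ratio}
Let $0<p<1/2$. Consider the primitive relay channel with link capacity $c\in(0,1]$, input $X_1\in\{0,1\}$, and
\[
Y=Y_2\oplus GX_1,
\]
where $Y_2\sim\Bern(1/2)$ and $G\sim\Bern(p)$ are independent of each other and of the inputs. For every $\theta\in(0,1]$,
\begin{equation}\label{eq:R12}
R_1=\Psi(p,c),\qquad R_2\ge\theta\,\Psi(r_\theta,c/\theta),\qquad\text{where } r_\theta=\frac{p}{\theta+2p(1-\theta)}.
\end{equation}
Consequently:
\begin{enumerate}
\item[(a)] For every $p$, we have $R_2>R_1$ for all sufficiently small $c$.
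\item[(b)] If $p\to0$ with $c/p\to\infty$ and $c=o(p\log(1/p))$, then $R_2$ and $C$ are both $(1+o(1))\frac{\log e}{e}\,p$, whereas $R_1=o(p)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $p=0.01$ and $c=h(0.001)$, we get $R_1=h(0.001)-0.1\,h(0.01)<0.00333$. The choice $\theta=0.1$, $\pi=0.18$ gives $R_2>0.00385$.
\end{remark}

\begin{remark}\label{rem:AH}
For a primitive relay channel in which $Y_2$ is independent of the input, Ahlswede and Han \cite{AH} conjectured that $C$ is the maximum of $I(X_1;Y|\Yh)$ over $p(x_1)p(\hat y|y_2)$ subject to $I(Y_2;\Yh|Y)\le c$. The proof of Theorem \ref{thm:ratio} shows that this maximum is at most $\Psi(p,c)$ for our channel, even with time sharing. The conjecture is therefore false.
\end{remark}

The gain also occurs on the standard binary symmetric example.

\begin{theorem}\label{thm:bsc}
Consider the primitive relay channel in which $Y_2$ and $Y$ are obtained from $X_1$ through independent binary symmetric channels with crossover probability $(1-\delta)/2$, and $c=\delta^{3/2}$. Let $C_\delta=1-h((1-\delta)/2)$ and $m=\lceil\delta^{-7/4}\rceil^2$. As $\delta\to0$, both $R_m$ and $C$ are $(2+o(1))C_\delta$, whereas $R_1=(1+o(1))C_\delta$.
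\end{theorem}

In the last example, the bound equals the capacity and the additive gain is unbounded.

\begin{theorem}\label{thm:add}
Let $\ell\ge2$. Consider the relay channel with inputs $X_1=(M_0,M_1,\tilde M_0,\tilde M_1)\in[0:\ell-1]^4$ and $X_2\in[0:\ell-1]$, and outputs
\[
Y_2=(G,M_G),\qquad Y_3=(G,M_{1-G},Y').
\]
Here $G\sim\Bern(1/2)$ is independent of the inputs, $Y'=X_2$ if $X_2\in\{\tilde M_0,\tilde M_1\}$, and $Y'=0$ otherwise. Then $R_{\ell^2}=C=2\log\ell$, whereas $R_1\le\log\ell+\log6$.
\end{theorem}

\begin{remark}\label{rem:CE}
The upper bounds on $R_1$ in Theorems \ref{thm:ratio}--\ref{thm:add} hold for auxiliary alphabets of any size. They apply to NNC-PDF by Proposition \ref{prop:LC}, and also to \cite[Theorem 7]{CE} and \cite{CMG}, as explained after Lemma \ref{lem:three}.
\end{remark}

\begin{remark}
We have $R_m\to C$ for a simple reason. Any code of length $L$ can be run periodically, with the phase and the message $M$ in $Z_1$, and the phase and the outputs of the current period in $Z_k$. This gives $\Phi_d=I(M;Y_{d,[1:L]})/L$, and Fano's inequality applies. The limit is only a multi-letter formula. The content of Theorem \ref{thm:ratio} is that $m=2$ suffices for an unbounded gain. For $N\ge4$, we do not claim that a fixed $m$ recovers the bounds in \cite{HK,WX}.
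\end{remark}

\section{Proof}
We first recall two facts about random hashing and then prove Theorem \ref{thm:main}. The remaining subsections compare the bound with earlier ones.

\subsection{Random hashing}
The following lemma is standard \cite{EK,OSRB}.

\begin{lemma}\label{lem:hash}
Let $(\bm K,\bm E)$ consist of $n$ i.i.d.\ copies of $(K,E)$. Let $g$ be an independent random map into a set of size $M=2^{\lceil n\tau\rceil}$ such that, for each $\bm k$, the values $g(\bm k,\bm e)$ are independent and uniform. Put $J=g(\bm K,\bm E)$. As $n\to\infty$:
\begin{enumerate}
\item[(a)] If $\tau>H(E|K)$, then $\bm E$ can be recovered from $(\bm K,g,J)$ with vanishing error probability.
\item[(b)] If $\tau<H(E|K)$ or $\tau=0$, then the expected total variation distance between the pmf of $J$ given $(\bm K,g)$ and the uniform pmf vanishes.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Write $H=H(E|K)$ and take $\epsilon>0$ small. With high probability, $\bm E$ is among the at most $2^{n(H+\epsilon)}$ sequences with $p(\bm e|\bm K)\ge2^{-n(H+\epsilon)}$. Each of the others collides with it with probability $1/M$. This proves (a). In (b), the case $\tau=0$ is trivial. Otherwise, discard the sequences with $p(\bm e|\bm K)>2^{-n(H-\epsilon)}$, whose expected mass vanishes. Given $\bm K$, the remaining mass in a bin has the same mean for all bins and variance at most $2^{-n(H-\epsilon)}/M$. The mean absolute deviations thus sum to at most $(M2^{-n(H-\epsilon)})^{1/2}\to0$.
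\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:main}}
Fix an admissible pmf and define
\[
\Delta=\min_{d,S,T}\Phi_d(S,T)-R>0,\qquad \alpha_1=\eta-\alpha(\Nc)-R-\Delta/2 .
\]
Since $\Phi_d(\emptyset,\emptyset)\le\eta-\alpha(\Nc)$, we have $\alpha_1>0$. The inequality $\Phi_d(S,T)\ge R+\Delta$ becomes
\begin{equation}\label{eq:slack}
\gamma_d(S,T)\le\alpha_1+\alpha(S)+\beta(T)-\Delta/2 .
\end{equation}
We use $B$ blocks of length $n$, where $B$ is a large constant and $n\to\infty$. We analyze a system in which a genie announces hash values, and then remove the genie.

\subsubsection{Reference process}
Draw initial states $Z_{[1:N],1}\sim p(z_{[1:N]})$ and, independently, i.i.d.\ $Q_1,\ldots,Q_B$. Call this collection $\Gamma$. For $b=1,\ldots,B$, apply the kernels in \eqref{eq:pmf}, with $Z_{k,b+1}$ in the role of $Z_k'$. By stationarity, the variables of every block have the admissible pmf. The source trajectory $\Lambda=(A_b,Z_{1,b+1}:b\in[1:B])$ satisfies $H(\Lambda|\Gamma)=B\eta$.

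For $k\in\Nc$ and $b\in[0:B]$, let
\[
D_{k,b}=(U_{k,b},V_{k,b+1}),\quad E_{k,b}=(\Yh_{k,b},W_{k,b+1}),\quad K_{k,b}=(\Gamma,D_{k,[0:b-1]},E_{k,[0:b-1]},Y_{k,[1:b]}),
\]
where $U_{k,0}$, $\Yh_{k,0}$, $V_{k,B+1}$, and $W_{k,B+1}$ are constants. After block $b$, node $k$ will know $K_{k,b}$, decode $D_{k,b}$, and generate $E_{k,b}$. For $b\ge1$, $K_{k,b}$ determines $(V_{k,b},W_{k,b},Y_{k,b},Z_{k,b},Q_b)$.

The kernel of the source involves only its own state and $Q$. Reordering the factors, we can therefore generate the process as follows. Draw $\Gamma$, then all of $\Lambda$. Then, for $b=0,\ldots,B$, draw the channel outputs of block $b$ if $b\ge1$, and draw each $E_{k,b}$ from a kernel depending only on $(K_{k,b},D_{k,b})$. We have
\begin{align}
H(E_{k,b}|K_{k,b},D_{k,b})&=\beta_k,\quad b\in[1:B-1],\label{eq:beta}\\
H(D_{k,b}|K_{k,b})&\le\alpha_k,\quad b\in[0:B].\label{eq:alpha}
\end{align}
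Both follow from the chain rule. For \eqref{eq:alpha}, note that $\Yh_{k,b}$ is independent of $V_{k,b+1}$ given $(K_{k,b},U_{k,b})$, and that $(K_{k,b},U_{k,b},\Yh_{k,b})$ determines $Z_{k,b+1}$. Hence $H(V_{k,b+1}|K_{k,b},U_{k,b})\le H(V_k|Z_k,Q)$.

\subsubsection{Decoding with a genie}
Take $n$ i.i.d.\ copies of the reference process. Independently, draw mutually independent, uniformly random functions
\begin{itemize}
\item $f_1(\bm\Lambda)$, with $\lceil nB\alpha_1\rceil$ output bits;
\item $f_{k,b}(\bm D_{k,[0:b]})$ for $k\in\Nc$ and $b\in[0:B]$, with $\lceil n(\alpha_k+1/B)\rceil$ output bits;
\item $g_{k,b}(\bm D_{k,[0:b]},\bm E_{k,[0:b]})$ for $k\in\Nc$ and $b\in[1:B-1]$, with $\lceil n\max\{\beta_k-1/B,0\}\rceil$ output bits.
\end{itemize}
The genie announces all the hash values. Let $J_0$ be the collection of values of $f_1$ and the $f_{k,b}$, and let $J_{k,b}$ be the value of $g_{k,b}$. By \eqref{eq:alpha} and Lemma \ref{lem:hash}(a), node $k$ recovers $\bm D_{k,b}$ from $\bm K_{k,b}$ and $J_0$ with vanishing error probability.

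Let $E$ collect all the $E_{k,b}$. At the end, destination $d$ considers the \emph{candidates} $(\bm\lambda,\bm e)$ for $(\bm\Lambda,\bm E)$ that are jointly typical with $(\bm\Gamma,\bm Y_{d,[1:B]})$ and agree with its own $(\bm D_{d,[0:B]},\bm E_{d,[0:B]})$. It outputs the $\bm\lambda$ of any candidate that matches all the hash values. The true pair qualifies with high probability, so it remains to exclude the candidates with $\bm\lambda\ne\bm\Lambda$.

For such a candidate, let $S_b$ be the set of nodes $k$ for which its version of $\bm D_{k,[0:b]}$ is wrong. Let $T_b$ be the set for which its version of $(\bm D_{k,[0:b]},\bm E_{k,[0:b]})$ is wrong. Then $S_b\subseteq T_b\subseteq\Nc\setminus\{d\}$, and both sets are nondecreasing in $b$. Fix a pattern $(S_b,T_b)_{b=0}^B$. Conditioned on the reference process, a candidate with this pattern matches all the hash values with probability at most $2^{-n\mu}$, where
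\begin{equation}\label{eq:mu}
\mu=\sum_{b=1}^B\big(\alpha_1+\alpha(S_b)+\beta(T_b)\big)-\beta(\Nc)-N.
\end{equation}

Let $\Theta$ consist of $\Gamma$, $Y_{d,[1:B]}$, the $D_{k,b}$ with $k\notin S_b$, and the $E_{k,b}$ with $k\notin T_b$. A candidate with this pattern is jointly typical with the true $\bm\Theta$. For a small enough typicality parameter, there are therefore at most $2^{n(H(\Lambda,E|\Theta)+1)}$ of them. The chain rule, applied from the last block to the first, gives
\begin{align}
H(\Lambda,E|\Theta)&\le H(Z_{1,B+1})+\sum_{b=1}^BH(Z_{1,b},A_b,W_{\Nc,b},\Yh_{\Nc,b}\,|\,Z_{1,b+1},\Theta)\nonumber\\
&\le H(Z_1)+\sum_{b=1}^B\gamma_d(S_b,T_b).\label{eq:back}
\end{align}
The second step uses monotonicity. If $k\notin S_b$, then also $k\notin S_{b-1}$, so $\Theta$ contains both $U_{k,b}$ and $V_{k,b}$. Likewise it contains $\Yh_{k,b}$ and $W_{k,b}$ for $k\notin T_b$. It also contains the whole history of node $d$, and hence determines $(Y_{d,b},Z_{d,b},Q_b)$.

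By \eqref{eq:slack}, \eqref{eq:mu}, and \eqref{eq:back}, the pattern causes an error with probability at most
\[
2^{n(H(Z_1)+\beta(\Nc)+N+1-B\Delta/2)},
\]
which vanishes if $B$ is large enough. The number of patterns does not depend on $n$. Thus all the decoders succeed with probability tending to one.

\subsubsection{Removing the genie}
We first reverse the order in which $\bm E_{k,b}$ and $J_{k,b}$ are drawn, for $b\in[1:B-1]$. Draw $J_{k,b}$ uniformly. Then draw $\bm E_{k,b}$ from its product kernel given $(\bm K_{k,b},\bm D_{k,b})$, conditioned on $g_{k,b}$ taking the value $J_{k,b}$. If that event has probability zero, choose $\bm E_{k,b}$ arbitrarily.

Given all earlier variables, the total variation distance between the old and new kernels of $(J_{k,b},\bm E_{k,b})$ equals the distance between their $J_{k,b}$-marginals. Its expectation in the old system vanishes by \eqref{eq:beta} and Lemma \ref{lem:hash}(b). Coupling the systems step by step bounds the distance between their joint distributions by the sum of these finitely many expectations. So the decoders still succeed with probability tending to one. Each $J_{k,b}$ is now independent of everything before it and can be drawn in advance.

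Next, let each node use its estimate of $\bm D_{k,b}$ in place of the true value. Nothing changes until the first decoding error, so the probability that an error occurs is the same. Now node $k$ computes its input in block $b+1$ from its outputs up to block $b$, private randomness, $J_0$, and
\[
\Omega=(\bm\Gamma,\ \text{the hash functions},\ \text{all the }J_{k,b}).
\]
Given $\Omega$, the trajectory $\bm\Lambda$ still has the product pmf $p(\bm\lambda|\bm\Gamma)$, and $J_0$ is a function of $\bm\Lambda$.

It remains to remove $J_0$. Let $\epsilon_n\to0$ be a positive upper bound on the error probability. Call a value of $(\Omega,\bm\Lambda)$ \emph{good} if its conditional error probability is at most $\sqrt{\epsilon_n}$ and $p(\bm\Lambda|\bm\Gamma)\le2^{-n(B\eta-1)}$. By Markov's inequality and the law of large numbers, $(\Omega,\bm\Lambda)$ is good with probability at least $1/2$ for large $n$. Hence some value of $\Omega$ has at least $2^{n(B\eta-1)-1}$ good trajectories. For large $n$, $J_0$ takes at most $2^{n(B\alpha_1+(B+1)\alpha(\Nc)+2N)}$ values. So at least
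\[
2^{n(B(R+\Delta/2)-\alpha(\Nc)-2N-2)}\ge2^{nB(R+\Delta/4)}
\]
good trajectories share one value of $J_0$, where the inequality holds for large $B$.

Fix these values of $\Omega$ and $J_0$ as part of the code, and assign the messages to distinct such trajectories. The source sends the $\bm X_{1,b}$ of its trajectory in block $b$. The error probability is at most $\sqrt{\epsilon_n}$, and the private randomness can be fixed without increasing its average over the messages. Lengths not divisible by $B$ are handled by padding. This proves Theorem \ref{thm:main}.

\subsection{Proof of Proposition \ref{prop:LC}}
Let $O=(U_{S^c},V_{S^c},X_{T^c},\Yh_{T^c},Y_d)$. The factorization of the pmf gives
\begin{align*}
I_1+I_2&=H(O)-H(V_{S^c})-H(U_{S^c}|X_1,V_\Nc)-\textstyle\sum_{k\in T^c}H(X_k|V_k)-H(\Yh_{T^c},Y_d|A,X_\Nc),\\
I_3&=H(\Yh_T|A,X_\Nc,\Yh_{T^c},Y_d)+\textstyle\sum_{k\in T}H(X_k|V_k)-\beta(T),\\
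I_4&=\alpha(S^c)-H(V_{S^c})-H(U_{S^c}|X_1,V_\Nc).
\end{align*}
The last line uses the Markov chain $U_\Nc-(X_1,V_\Nc)-(X_\Nc,Y_\Nc)$. Since $H(X_\Nc|A)=\sum_{k\in\Nc}H(X_k|V_k)$,
\[
I_1+I_2-I_3-I_4=H(O)-H(X_\Nc,\Yh_\Nc,Y_d|A)-\alpha(S^c)+\beta(T).
\]
The first two terms equal $H(A)-H(A,X_T,\Yh_T|O)=\eta-\gamma_d(S,T)$, as required.

\subsection{An upper bound on $R_1$ for relay channels}
\begin{lemma}\label{lem:three}
For a relay channel, every $R<R_1$ satisfies
\begin{align}
R&\le I(U;Y_2|V,W)+I(X_1;\Yh,Y_3|U,V,W),\label{eq:ub1}\\
R&\le I(U;Y_2|V,W)+I(X_1,W;Y_3|U,V)-I(\Yh;Y_2|U,V,W,X_1,Y_3)\label{eq:ub2}
\end{align}
for some $p(u,v,x_1)p(w|v)p(\hat y|u,v,w,y_2)$ and $x_2(v,w)$.
\end{lemma}
\begin{IEEEproof}
Take $S=\emptyset$ and $T\in\{\emptyset,\{2\}\}$. Let $O$ consist of $(Q,U_2,V_2,Y_3)$, together with $(W_2,\Yh_2)$ if $T=\emptyset$. Since $X_3$ is constant, $W_3$ depends on the variables other than $\Yh_3$ only through $(V_3,Q)$. Similarly, $(W_3,\Yh_3)$ depends on the others only through $(U_3,V_3,Y_3,Q)$. So they can be deleted from the conditioning in $\alpha_3$ and $\gamma_3$. In particular $\alpha_3\ge H(U_3,V_3|O)$, and
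\begin{align*}
\gamma_3(\emptyset,T)+\alpha_3&\ge H(U_3,V_3,X_1,W_T,\Yh_T|O)\\
&=H(X_1,W_T,\Yh_T|O)+H(U_3,V_3|X_1,U_2,V_2,Q).
\end{align*}
The equality uses the Markov chain $(U_3,V_3)-(X_1,U_2,V_2,Q)-(W_2,\Yh_2,Y_3)$. Put $(U,V,W,\Yh)=(U_2,(V_2,Q),W_2,\Yh_2)$. As $W$ is independent of $(U,X_1)$ given $V$, we obtain
\[
\Phi_3(\emptyset,T)\le I(U;Y_2|V,W)+H(X_1|U,V)-H(X_1,W_T,\Yh_T|O)+\beta(T).
\]
The right side is that of \eqref{eq:ub1} for $T=\emptyset$, and that of \eqref{eq:ub2} for $T=\{2\}$.
\end{IEEEproof}

The bounds in \cite[Theorem 7]{CE} and \cite{CMG} include \eqref{eq:ub1} with $W=X_2$, and their compression constraints imply $I(\Yh;Y_2|U,V,W,Y_3)\le I(W;Y_3|U,V)$. Under this constraint, \eqref{eq:ub1} implies \eqref{eq:ub2}. Our upper bounds use only these two inequalities, which justifies Remark \ref{rem:CE}.

For a primitive relay channel, put $P=(U,V,W)$ and
\[
\rho_0=I(U;Y_2|V)+I(X_1;Y|U,V),\qquad\rho_1=I(X_1;\Yh|Y,P),\qquad\rho_2=I(\Yh;Y_2|X_1,Y,P).
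\]
Here $W$ is independent of $(U,X_1,Y_2,Y)$ given $V$, and $Y'$ is independent of $(X_1,Y_2,Y,\Yh)$ given $P$. Also, $I(X_1,W;Y_3|U,V)\le I(X_1;Y|U,V)+c$. Thus \eqref{eq:ub1} and \eqref{eq:ub2} yield
\begin{equation}\label{eq:prim}
R\le\rho_0+\min\{\rho_1,\,c-\rho_2\}.
\end{equation}
We will use the Markov chains $P-X_1-(Y_2,Y)$ and $\Yh-(P,Y_2)-(X_1,Y)$. The second gives $\rho_1+\rho_2=I(\Yh;Y_2|Y,P)$.

\subsection{Proof of Theorem \ref{thm:ratio}}
\subsubsection{Upper bound on $R_1$}
Each of $Y_2$ and $Y$, taken alone, is uniform and independent of $(P,X_1)$. Hence $\rho_0=0$ and
\[
\rho_1=I(X_1;Y|\Yh,P),\qquad\rho_2=H(Y|X_1,\Yh,P)-H(Y_2|X_1,\Yh,P).
\]
Given $(P,\Yh)$, the bits $X_1$, $Y_2$, and $G$ are independent. Call their parameters $\pi$, $t$, and $p$, where $\pi$ and $t$ are functions of $(P,\Yh)$. With $\psi_t(a)=h(t*a)-h(t)$,
\[
\rho_1=\mathbb{E}[\psi_t(\pi p)-\pi\psi_t(p)],\qquad\rho_2=\mathbb{E}[\pi\psi_t(p)].
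\]
Put $\sigma=\psi_t(p)/h(p)$, which lies in $[0,1]$ because $h(t)\le h(t*p)\le h(t)+h(p)$. Mrs.\ Gerber's lemma \cite{WZ} states that $u\mapsto h(t*h^{-1}(u))$ is convex on $[0,1]$. Since $\psi_t(0)=0$ and $\pi p\le p<1/2$, it gives $\psi_t(\pi p)\le\sigma h(\pi p)$. The function $F_p$ is concave with $F_p(0)=0$. Setting $\bar\pi=\mathbb{E}[\sigma\pi]$, we conclude that
\[
\rho_1\le\mathbb{E}[\sigma F_p(\pi)]\le\mathbb{E}[F_p(\sigma\pi)]\le F_p(\bar\pi),\qquad\rho_2=\bar\pi h(p).
\]
Therefore $\min\{\rho_1,c-\rho_2\}\le\Psi(p,c)$, and \eqref{eq:prim} gives $R_1\le\Psi(p,c)$.

If $P$ is taken to be the time-sharing variable, the Ahlswede--Han rate is $\rho_1$ subject to $\rho_1+\rho_2\le c$. So the same argument proves Remark \ref{rem:AH}.

\subsubsection{Choice of binary states}
Fix $\pi\in[0,1]$ and let $Q\sim\Bern(\theta)$. The source sends $X_1=Z_1$. It sets $Z_1'=Z_1$ if $Q=0$ and draws a fresh $Z_1'\sim\Bern(\pi)$ if $Q=1$. The other two nodes accumulate parities:
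\[
\Yh_2=Q(Z_2\oplus Y_2),\qquad Z_2'=(1-Q)(Z_2\oplus Y_2),\qquad Z_3'=(1-Q)(Z_3\oplus Y).
\]
Let $W_2=X_2$ be independent of $(Z_2,Q)$ and achieve the capacity of the link. The remaining auxiliary variables are constant.

A stationary pmf is obtained as follows. Draw $L$ with $\Pr(L=j)=\theta(1-\theta)^j$ for $j\ge0$, and independently draw $Z_1\sim\Bern(\pi)$. Send $Z_1$ over the channel $L$ times, and let $Z_2$ and $Z_3$ be the parities of the resulting outputs $Y_2$ and $Y$, respectively. One update restarts this experiment at $L=0$ with probability $\theta$ and otherwise increases $L$ by one, so it preserves the pmf.

Given $Q=1$, we have $\Yh_2\oplus Z_3\oplus Y=\tilde GX_1$, where $\tilde G$ is the parity of $L+1$ independent copies of $G$. This bit is independent of $X_1$, and
\[
\Pr(\tilde G=1)=\tfrac12\Big(1-\sum_{j\ge0}\theta(1-\theta)^j(1-2p)^{j+1}\Big)=r_\theta .
\]
Given $Q=0$, we have $X_1=Z_1=Z_1'$ and $\Yh_2=0$. Hence $\eta=\theta h(\pi)$, $\alpha_2=\alpha_3=0$, $\beta_2=H(X_2)$, and
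\begin{align*}
\gamma_3(\emptyset,\emptyset)&\le\theta H(X_1|\tilde GX_1)=\theta\big(h(\pi)-F_{r_\theta}(\pi)\big),\\
\gamma_3(S,\{2\})&\le H(X_2|Y')+\theta H(X_1,\tilde GX_1)=H(X_2|Y')+\theta\big(h(\pi)+\pi h(r_\theta)\big).
\end{align*}
It follows that $R_2\ge\min\{\theta F_{r_\theta}(\pi),\,c-\theta\pi h(r_\theta)\}$. With constant states, $X_1\sim\Bern(\pi)$, and $\Yh_2=Y_2$, the calculation for $\theta=1$ gives $R_1\ge\Psi(p,c)$. This proves \eqref{eq:R12}.

\subsubsection{Proof of (a) and (b)}
Fix $r\in(0,1/2)$. Since $F_r$ is increasing near zero, for small $c$ the maximum in $\Psi(r,c)$ occurs where its two terms meet, that is, at $h(\pi r)=c$. Thus $\Psi(r,c)=c-h^{-1}(c)h(r)/r$. For fixed $\theta<1$ and small $c$,
\[
R_2-R_1\ge h^{-1}(c)\frac{h(p)}{p}-\theta h^{-1}(c/\theta)\frac{h(r_\theta)}{r_\theta}.
\]
As $c\to0$, we have $h^{-1}(c)\sim c/\log(1/c)$, so $\theta h^{-1}(c/\theta)\sim h^{-1}(c)$. Moreover, $p<r_\theta<1/2$ and $h(r)/r$ is strictly decreasing. This proves (a).

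For (b), let $\varphi(x)=-(1-x)\log(1-x)$. This function is concave and satisfies $x(1-x)\log e\le\varphi(x)\le x\log e$. Since $F_r(\pi)=r\pi\log(1/\pi)+\varphi(\pi r)-\pi\varphi(r)$,
\begin{equation}\label{eq:F}
r\pi\log(1/\pi)\le F_r(\pi)\le r\pi\log(1/\pi)+r^2\log e .
\end{equation}
Take $\theta=c$ in \eqref{eq:R12}, and note that $\Psi(r,1)=\max_\pi F_r(\pi)$. The cutset bound gives $C\le\max_\pi F_p(\pi)$. Hence
\[
\frac{\log e}{e}\cdot\frac{pc}{c+2p}\le R_2\le C\le\frac{\log e}{e}\,p+p^2\log e,
\]
and the two ends are asymptotically equal. On the other hand, $\Psi(p,c)\ge0$, so its maximizer satisfies $\pi\le c/h(p)\to0$. By \eqref{eq:F}, $R_1=o(p)$.

\subsection{Proof of Theorem \ref{thm:bsc}}
Note that $C_\delta\sim(\delta^2/2)\log e$. Direct transmission gives $R_1\ge C_\delta$, and the cutset bound gives $C\le2C_\delta$.

Consider \eqref{eq:prim} with $R\ge0$. By symmetry, $I(U;Y_2|V)=I(U;Y|V)$. Hence $\rho_0\le C_\delta$ and $\rho_2\le C_\delta+c$. Condition on $(P,Y)$. Then $X_1-Y_2-\Yh$ is a Markov chain whose first step is still the binary symmetric channel, and Bayes' rule gives
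\[
p(x_1|y_2)\ge\tfrac{1-\delta}{1+\delta}\,p(x_1)\ge(1-2\delta)\,p(x_1).
\]
So $X_1$ can be generated from $Y_2$ by a channel that ignores its input with probability $1-2\delta$. Convexity and data processing give $\rho_1\le2\delta(\rho_1+\rho_2)$. Therefore $\rho_1=O(\delta^{5/2})$ and $R_1=(1+o(1))C_\delta$.

For the lower bound, let $L=\lceil\delta^{-7/4}\rceil$. All three states contain a common phase, which is uniform on $[1:L]$ and advances cyclically. The source stores a uniform bit, sends it throughout a period, and redraws it after phase $L$. Nodes 2 and 3 count the ones among the earlier outputs $Y_2$ and $Y$ of the current period. The states are stationary and take at most $L^2=m$ values. Let $\Yh_2$ be the total count of the relay in phase $L$ and zero in the other phases. Choose $W_2=X_2$ as before, and let the remaining auxiliary variables be constant.

Let $\xi=(-1)^{X_1}$, and let $\Sigma$ be the sum of $(-1)^y$ over the $2L$ outputs $y$ of a period. In phase $L$, $\Sigma$ is a function of $(\Yh_2,Z_3,Y)$. In the other phases, $Z_1'$ determines $Z_1$. Since $\eta=1/L$,
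\[
\Phi_3(\emptyset,\emptyset)\ge\frac{I(\xi;\Sigma)}{L},\qquad\Phi_3(S,\{2\})\ge c-\frac{\log(L+1)}{L}=(1-o(1))\delta^{3/2}.
\]
The Pinsker and Cauchy--Schwarz inequalities give
\[
I(\xi;\Sigma)\ge\frac{\log e}{2}\,\mathbb{E}\big[\mathbb{E}[\xi|\Sigma]^2\big]\ge\frac{\log e}{2}\cdot\frac{\mathbb{E}[\xi\Sigma]^2}{\mathbb{E}[\Sigma^2]}\ge\frac{L\delta^2\log e}{1+2L\delta^2},
\]
because $\mathbb{E}[\xi\Sigma]=2L\delta$ and $\mathbb{E}[\Sigma^2]\le2L+4L^2\delta^2$. As $L\delta^2\to0$, we get $R_m\ge(2-o(1))C_\delta$.

\subsection{Proof of Theorem \ref{thm:add}}
The cutset bound gives $C\le\max H(M_{1-G},Y'|G)\le2\log\ell$. To attain this value, draw $(M_0,M_1)$ uniformly and independently of $Z_1$, and let
\[
(\tilde M_0,\tilde M_1)=Z_1,\quad X_2=Z_2,\quad Z_1'=(M_0,M_1),\quad Z_2'=M_G,\quad Z_3'=(G,M_{1-G}).
\]
All other auxiliary variables are constant. The pmf of the next states does not depend on the present states, so we take it as the stationary pmf. Then $Y'=Z_2$, and $(Z_2,Z_3)$ determines $Z_1$. Thus $\eta=2\log\ell$ and all other terms of $\Phi_3$ vanish.

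Now consider \eqref{eq:ub2}. Since $W$ is independent of $(U,Y_2)$ given $V$, and $G$ is a fair bit independent of $(U,V,W,X_1)$,
\begin{align*}
I(U;Y_2|V,W)&=I(U;M_{1-G}|G,V)\le\log\ell-H(M_{1-G}|G,U,V),\\
I(X_1,W;Y_3|U,V)&\le H(M_{1-G}|G,U,V)+H(Y'|U,V).
\end{align*}
The inputs $X_1$ and $X_2$ are independent given $(U,V)$. The output $Y'$ takes at most three values given $X_1$, and at most two given $X_2$. Therefore
\[
H(Y'|U,V)\le H(Y'|X_1,U,V)+I(X_1;Y'|X_2,U,V)\le\log3+1 .
\]
Adding these inequalities gives $R_1\le\log\ell+\log6$, which completes the proof.

\end{document}
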